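# Exact Non-Gaussian Critical Behaviour in Tensorial Group Field Theory: the Rank-3 Model at Large Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared behaviour of the rank-3 tensorial group field theory on $U(1)^3$ with linear kinetic term in the limit of infinite radius. We use no truncation and treat every convex polynomial cyclic-melonic potential. The theory is either massive, or critical with Gaussian scaling, or critical with anomalous dimension exactly $\eta=1-1/n$, where $n\ge3$ is odd and $n+1$ is the order of the minimum of the potential. Every one of these values occurs. In particular, an explicit model of degree eight in the field passes from a massive phase into an extended critical phase with $\eta=2/3$ and a non-vanishing infrared coupling. Its critical exponents for the mass and quartic directions are $1$ and $2/3$. The results are proved from the functional integral, for every rank $d\geq3$ with the just-renormalisable kinetic term. This includes the rank-5 model with Laplacian.

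## I. Introduction

Tensorial group field theories (TGFTs) are field theories on products of a Lie group whose interactions are tensor invariants. Their Feynman diagrams encode cellular complexes, and a continuum geometry is expected to appear, if at all, at a phase transition. One therefore wants to know which critical points they have, and with which exponents.

Benedetti, Ben Geloun and Oriti [1] addressed this question by adapting the Wetterich equation [2] to TGFTs. They studied a real version of the renormalisable rank-3 model of [3] in a quartic truncation. Besides asymptotic freedom, they found a non-Gaussian fixed point of Wilson–Fisher type, with one relevant exponent $\theta\simeq0.86$ and, from their equations, $\eta\simeq0.65$. They argued that a phase transition can only survive when the radius of the group goes to infinity, and left that limit open.

Later work enlarged the approximation. The non-compact theory was treated in the quartic truncation in [4], and the remaining quartic invariants were added in [5]. Cyclic-melonic potentials of higher order were studied in [6], and in a local potential approximation in [7,8]. These works find non-Gaussian fixed points, with exponents that depend on the approximation. Lahoche and Ousmane Samary [9] argued instead, from Ward identities, that quartic melonic models have no such fixed point. To our knowledge, no non-Gaussian critical point of the rank-3 model has been established without a truncation.

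In this paper we establish an infinite family of them, and prove that there are no others among convex polynomial cyclic-melonic potentials. More precisely, we do the following.

1. We take the large-radius limit of the functional integral, including at massless points (Theorem 1).
2. We classify the possible infrared behaviours (Theorem 2). The anomalous dimension is quantised, and criticality requires a degenerate minimum of the potential.
3. We prove that an explicit polynomial model has a phase transition into an extended non-Gaussian critical phase (Theorem 3).
4. We compute the exponents of its mass and quartic perturbations (Theorem 4).

Several ingredients have precedents. The gap equation we use is the cyclic-melonic version of the closed melonic equations of [10,11], and its Gaussian form reflects Gurau's universality theorem [12]. The Ward identity is standard [9,13]. The absence of criticality for the quartic model, which is the case $n=1$ of Theorem 2, confirms the conclusion of [9]. Our three-way classification was suggested by the analogous one for the Emden–Fowler equation [14]. The multicritical points of tensor models in [15] are a different phenomenon, since those models have no kinetic term. What is new here is the critical phase, its exponents, and the barrier estimate (Lemma 2) from which they follow.

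## II. Tensorial group field theory models

### A. Cyclic-melonic theory space

Fix the rank $d\ge3$ and put
$$D=d-1,\qquad \zeta=D/2 .$$
We measure momenta in units of the UV cut-off and write $L\in\mathbb N$ for the radius of $U(1)$ in these units. Each momentum then takes values in $\Lambda_L=\{j/L:\ j\in\mathbb Z,\ |j|\le L\}$. The field is a real tensor $\phi_{\mathbf p}$, $\mathbf p\in\Lambda_L^d$. For each colour $c$ define the positive semi-definite matrix
$$M_c(a,b)=L^{-D}\sum_{\mathbf q\in\Lambda_L^D}\phi_{a\mathbf q}\,\phi_{b\mathbf q},$$
where $a$ and $b$ occupy the $c$-th slot. The action is
$$S[\phi]=\frac12\sum_{\mathbf p}\sum_{c=1}^d|p_c|^\zeta\,\phi_{\mathbf p}^2+\frac{L^D}{2}\sum_{c=1}^d{\rm Tr}\,V(M_c). \tag{1}$$
Brackets $\langle\cdot\rangle$ denote expectation in the probability measure proportional to $e^{-S}d\phi$. The value $\zeta=D/2$ makes the quartic interaction marginal. It gives the linear kinetic term for $d=3$ and the Laplacian for $d=5$.

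We call $V$ *admissible* if it is $C^1$, strictly convex on $\mathbb R$ and of polynomial growth, and $V'(\rho)\to+\infty$ as $\rho\to+\infty$. Every convex polynomial of degree at least two is admissible. For such a polynomial $V'$ has a unique real zero $\rho_*$, whose multiplicity $n$ is odd. We write $\mathcal P_n$ for the convex polynomials of multiplicity $n$ and of degree at most some fixed bound.

Throughout, $f\asymp h$ means that $f/h$ lies between two positive constants. The letters $c,C$ in estimates denote positive constants.

### B. The rank-3 model

Take the model of [1] with parameters $Z,m,\lambda$ and mode cut-off $L$. After the substitution $\phi\to(3/ZL)^{1/2}\phi$ it becomes (1) with $d=3$ and
$$V(\rho)=\frac{m}{ZL}\,\rho+\frac{9\lambda}{2Z^2}\,\rho^2 .$$
Letting $L\to\infty$ at fixed $V$ thus means $m\propto L$ at fixed $\lambda$. This is the scaling that makes the flow of [1] autonomous.

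An exact solution of the Wetterich equation ends at the full effective action, whatever the regulator. The Hessian of that action at zero field is $1/\langle\phi_{\mathbf p}^2\rangle$. We work directly with this endpoint and use the momentum as the running scale. In the convention $\eta=\partial_t\ln Z$ of [1], a critical point with anomalous dimension $\eta$ has inverse propagator of order $|\mathbf p|^{\zeta+\eta}$ at small momenta.

## III. The large-radius limit

### A. The gap equation

Consider the system
$$G(\mathbf p)=\frac1{\sum_c e(p_c)},\qquad \rho(a)=\int_{[-1,1]^D}G(a,\mathbf q)\,d\mathbf q,\qquad \boxed{e(a)=|a|^\zeta+V'(\rho(a))}. \tag{2}$$
A solution is a continuous even function $e:[-1,1]\to[0,\infty)$, non-decreasing in $|a|$, for which $\rho$ is finite and continuous. Let $\mu$ be the image of Lebesgue measure on $[-1,1]$ under $e$. Let $G_L$ be the step function equal to $\langle\phi_{\mathbf p}^2\rangle$ on the cube of side $1/L$ centred at $\mathbf p$. We extend $G$ and $G_L$ by zero.

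**Theorem 1.** *For admissible $V$, the system (2) has a unique solution, and $G_L\to G$ in $L^1(\mathbb R^d)$ as $L\to\infty$. If $V_j$ are admissible and $V_j'\to V'$ locally uniformly, then $\mu_j\to\mu$ weakly.*

The proof is in Appendix A. Because the convergence is in $L^1$, no finite fraction of $\sum_{\mathbf p}\langle\phi_{\mathbf p}^2\rangle$ condenses at zero momentum.

### B. The running coupling

Consider the rotation $\delta\phi_{a\mathbf q}=\phi_{b\mathbf q}$, $\delta\phi_{b\mathbf q}=-\phi_{a\mathbf q}$ of the first index. It preserves the Lebesgue measure and the interaction, and gives
$$\delta S=(|a|^\zeta-|b|^\zeta)L^DM_1(a,b),\qquad \delta M_1(a,b)=M_1(b,b)-M_1(a,a).$$
The identity $\langle\delta F\rangle=\langle F\,\delta S\rangle$ with $F=M_1(a,b)$, together with Theorem 1, yields
$$L^D\langle M_1(a,b)^2\rangle=\frac{\langle M_1(b,b)-M_1(a,a)\rangle}{|a|^\zeta-|b|^\zeta}\ \longrightarrow\ \frac{\rho(b)-\rho(a)}{|a|^\zeta-|b|^\zeta}$$
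in measure on $\{|a|\ne|b|\}$. For a Gaussian field of covariance $G$, the same four-point function would be
$$\int G(a,\mathbf q)G(b,\mathbf q)\,d\mathbf q=\frac{\rho(b)-\rho(a)}{e(a)-e(b)} .$$
One minus the ratio of these two expressions measures the connected four-point function in units of its Wick part. Letting $b\to0$ in that ratio defines the dimensionless coupling
$$\hat\lambda(a)=1-\frac{e(a)-e(0)}{|a|^\zeta}. \tag{3}$$
It vanishes identically for a free field.

## IV. Flow equation, critical points and critical exponents

### A. Scale-dependent quantities

Fix a reference value $\rho_*$. It is the minimum of $V$, except in Section IV E. With $\mu^{*D}$ the $D$-fold convolution, define for $x>0$
$$I_k(x)=\int\frac{\mu^{*D}(dE)}{(x+E)^k},\qquad y(x)=\rho_*-I_1(x),$$
$$W(y)=-V'(\rho_*-y),\qquad Q(x)=x+W(y(x)).$$
The functions $y$, $W$ and $Q$ are strictly increasing, and $y'=I_2$, $y''=-2I_3$. Since $\rho(a)=I_1(e(a))$, the gap equation reads
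$$Q(e(a))=|a|^\zeta . \tag{4}$$
Write $e_0=e(0)$. Then $Q(e_0)=0$, understood as a limit if $e_0=0$.

Put $\bar Q=\min(1,\max(0,Q))$. By (4),
$$\mu([0,x])=2\bar Q(x)^{2/D},\qquad 2^D\bar Q(x/D)^2\le\mu^{*D}([0,x])\le2^D\bar Q(x)^2. \tag{5}$$
This gives, for $k=1,2,3$ and $A\ge1$,
$$I_k(x)\ge c\,\frac{\bar Q(x)^2}{x^k},\qquad I_2(x)\le2^D\,\frac{\bar Q(Ax)^2}{x^2}+4I_2(Ax), \tag{6}$$
with $c$ depending only on $d$. For the first bound, keep only $E\le Dx$. For the second, split the integral at $E=Ax$.

Where $y>0$, introduce $\beta=xy'/y$ and $\alpha=-xy''/y'$. They obey the exact flow equation
$$\boxed{x\,\frac{d\beta}{dx}=\beta\,(1-\alpha-\beta)}. \tag{7}$$
Two numbers will be important:
$$\gamma=\frac1{2n-1},\qquad B=\frac{d-1}{d}.$$

The origin of $\gamma$ is simple. Suppose that $W(y)\asymp y^n$ dominates $Q$, and that $I_2(x)$ is dominated by $E\asymp x$. Then $xy'\asymp y^{2n}/x$, which suggests $y\asymp x^\gamma$. The next subsection shows when this happens.

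### B. Control of the flow

The first lemma shows that a non-zero quartic coupling generates a mass.

**Lemma 1.** *Let $x_1>e_0$ with $Q(x_1)\le1$, and put $y_0=y(e_0)$. Suppose that $W(y)-W(y_0)\ge\lambda(y-y_0)$ for $y_0\le y\le y(x_1)$, where $\lambda>0$. Then, with $C$ depending only on $d$,*
$$e_0\ge\frac{x_1}{2}\exp\Big(-\frac{C}{\lambda^2y'(x_1)}\Big).$$

*Proof.* We may assume $2e_0<x_1$. For $2e_0<x\le x_1$, concavity of $y$ gives
$$Q(x)\ge\lambda(y(x)-y_0)\ge\tfrac12\lambda\,xy'(x).$$
By (6), $-y''\ge c\lambda^2y'^2/x$, that is $(1/y')'\ge c\lambda^2/x$. Integrate from $2e_0$ to $x_1$. ∎

For odd $n\ge3$, we say that $W$ is *$\varepsilon$-homogeneous at the level $y>0$* if $W(y)>0$ and
$$\big|W(sy)/W(y)-s^n\big|\le\varepsilon\qquad\text{for all }|s|\le1/\varepsilon .$$
If $V\in\mathcal P_n$, then $W(y)=gy^n(1+O(y))$ with $g>0$, so this holds at all small levels. If $W$ is a monomial, it holds at every level.

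**Lemma 2 (barrier).** *Let $n\ge3$ be odd. There is $\varepsilon>0$, depending only on $d$ and $n$, with the following property. If $y(x)>0$, $\rho_*x\le\varepsilon$, $W$ is $\varepsilon$-homogeneous at the level $y(x)$, and $\beta(x)=B$, then $\beta'(x)>0$.*

The proof is in Appendix B. From now on $\varepsilon$ denotes this constant. The lemma says that a trajectory with $\beta<B$ cannot leave that region as it flows to the infrared.

**Lemma 3 (scaling).** *Suppose that $\rho_*x_1\le\varepsilon$, $y(x_1)>\ell\ge0$ and $\beta(x_1)<B$. Suppose also that, at every level $y\in(\ell,y(x_1)]$, $W$ is $\varepsilon$-homogeneous and $\kappa^{-1}y^n\le W(y)\le\kappa y^n$. Then, on the interval $J=\{x\in(0,x_1]:y(x)>\ell\}$,*
$$\beta<B,\qquad y\asymp x^\gamma,\qquad Q\asymp x^{n\gamma}.$$
*The constants depend only on $d,n,\kappa,x_1$ and on positive upper and lower bounds for $y(x_1)$. If $\ell=0$, then $J=(0,x_1]$ and $e_0=0$.*

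*Proof.* If $\beta$ reached $B$ in $J$, then at the largest such point we would have $\beta'\le0$, contradicting Lemma 2. So $\beta<B$ on $J$, and
$$y(x')\le(x'/x)^B\,y(x)\qquad\text{for } x\le x'\text{ in }J. \tag{8}$$
In particular $y(x)\ge cx^B$. If $\ell=0$, then $y$ cannot vanish on $(0,x_1]$. Hence $Q>0$ there and $e_0=0$.

Put $u=y/x^\gamma$. By (6), $By\ge xy'\ge c\,y^{2n}/x$, so $u\le C$.

For the lower bound, fix $A>1$ with $4BA^{B-1}\le\gamma/2$. For $x\in J$ with $Ax\le x_1$, (8) gives
$$xy'(Ax)\le BA^{B-1}y(x),\qquad Q(Ax)\le C\big(x+y(x)^n\big).$$
The second inequality in (6) then yields
$$\beta(x)\le C\Big(\frac xy+u^{2n-1}\Big)+\frac\gamma2\le C\big(x^{1-B}+u^{2n-1}\big)+\frac\gamma2 .$$
Hence there are $x_2,u_0>0$ such that $x\le x_2$ and $u(x)\le u_0$ imply $\beta(x)<\gamma$. Since $xu'=(\beta-\gamma)u$, at such points $u$ increases towards the infrared. Therefore $u(x)\ge\min(u_0,u(x_2))$ for $x\le x_2$ in $J$. For $x\ge x_2$, use $y\ge cx^B$.

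Finally, $Q=x+W(y)\asymp x^{n\gamma}$ because $n\gamma<1$. ∎

### C. Classification

**Theorem 2.** *Let $V\in\mathcal P_n$. Exactly one of the following holds.*

- ***Massive:*** $e_0>0$, *so $G$ is bounded.*
- ***Gaussian critical:*** $e(a)/|a|^\zeta\to1$ *and* $\hat\lambda(a)\to0$ *as* $a\to0$.
- ***Non-Gaussian critical:*** $\hat\lambda(a)\to1$ *as* $a\to0$, *and*
$$\boxed{G(\mathbf p)\asymp|\mathbf p|^{-\zeta-\eta_n},\qquad \eta_n=\zeta\Big(1-\frac1n\Big)}. \tag{9}$$

*For $n=1$ only the massive case occurs. The massive set and the non-Gaussian critical set are both open in $\mathcal P_n$.*

*Proof.* Suppose $e_0=0$. Then $Q(0+)=0$, so $y(0+)=0$ and $y>0$ on $(0,\infty)$.

If $n=1$, then $W'\ge\lambda>0$ near zero. Lemma 1 with small $x_1$ gives $e_0>0$, a contradiction.

Let $n\ge3$. Choose $x_1$ so small that $\rho_*x_1\le\varepsilon$ and that the hypotheses of Lemma 3 on $W$ hold at all levels in $(0,y(x_1)]$. There are two cases.

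If $\beta\ge B$ on $(0,x_1]$, then $y(x)\le Cx^B$. Since $nB\ge2$, we get $Q(x)=x+O(x^2)$. By (3) and (4) this is the Gaussian case.

Otherwise $\beta<B$ at some point of $(0,x_1]$. Lemma 3, started at that point with $\ell=0$, gives $Q\asymp x^{n\gamma}$. By (4), $e(a)\asymp|a|^{\zeta(2-1/n)}$. This is (9), and (3) gives $\hat\lambda\to1$.

It remains to prove openness. By Theorem 1, $y(x)$ and $y'(x)$ depend continuously on $V\in\mathcal P_n$ at each $x>0$. The theory is massive exactly when $y(x)<0$ for some $x>0$: we saw that $e_0=0$ implies $y>0$, while $e_0>0$ implies $W(y(e_0))=-e_0<0$. This condition is open.

If $V$ is non-Gaussian critical, then $y\to0$ and $\beta<B$ at all small $x$. The hypotheses on $W$ hold at small levels uniformly in a neighbourhood of $V$ in $\mathcal P_n$. So for a sufficiently small fixed $x_1$, Lemma 3 with $\ell=0$ applies to all potentials close to $V$. ∎

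A convex polynomial can thus be critical only if $V''(\rho_*)=V'''(\rho_*)=0$. There is no critical surface of codimension one among these potentials. In particular, the critical line of the quartic truncation in [1] is absent from the limiting theory. The closeness of its $\eta\simeq0.65$ to our $\eta_3=2/3$ is no confirmation of it, since the quartic model is always massive.

### D. The phase transition

We now show that all three cases occur for every odd $n\ge3$. Consider
$$V(\rho)=\frac{g}{n+1}(\rho-\rho_*)^{n+1},\qquad \rho_c=\int_{[-1,1]^D}\frac{d\mathbf q}{\sum_i|q_i|^\zeta}. \tag{10}$$
The integral is finite. For $d=3$ it equals $8\ln2$.

**Theorem 3.** *Let $n\ge3$ be odd, let $\omega>0$, and let $I$ be a compact interval containing $[\rho_c-\omega,\rho_c+\omega]$. For all sufficiently small $g>0$, the model (10) is*

- *massive for every $\rho_*\in I$ with $\rho_*\le\rho_c-\omega$;*
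- *non-Gaussian critical for every $\rho_*\in I$ with $\rho_*\ge\rho_c+\omega$;*
- *Gaussian critical for at least one $\rho_*\in(\rho_c-\omega,\rho_c+\omega)$.*

*Proof.* Here $W(y)=gy^n$, and $0<I_1(x)\le2^D/x$. So as $g\to0$ we have $Q(x)\to x$ at each $x>0$, uniformly in $\rho_*\in I$. By (5), $I_1(x)$ and $I_2(x)$ converge, also uniformly in $\rho_*$, to their values $I_1^{\rm f}(x)$ and $I_2^{\rm f}(x)$ for the free solution $e(a)=|a|^\zeta$.

We have $I_1^{\rm f}(0+)=\rho_c$, and convexity of $I_1^{\rm f}$ gives $xI_2^{\rm f}(x)\le\rho_c-I_1^{\rm f}(x)$. Fix $x_1$ such that
$$\rho_c-I_1^{\rm f}(x_1)<B\omega/2,\qquad \rho_*x_1\le\varepsilon\ \text{ for all }\rho_*\in I .$$

If $\rho_*\le\rho_c-\omega$, the limit of $y(x_1)$ is at most $-\omega/2$. The model is therefore massive for small $g$.

If $\rho_*\ge\rho_c+\omega$, the limit of $y(x_1)$ is at least $\omega$, and that of $\beta(x_1)$ is at most $B/2$. For small $g$, Lemma 3 applies with $\ell=0$ and gives (9).

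The massive and non-Gaussian sets are disjoint and open, so they cannot cover the interval $[\rho_c-\omega,\rho_c+\omega]$. ∎

As $\rho_*$ increases at fixed small $g$, the mass $e_0$ is positive on one interval and identically zero on another. This is a phase transition. The parameter $\rho_*$ needs no tuning inside the second phase.

### E. Critical exponents

Let $V\in\mathcal P_n$ be non-Gaussian critical, with minimum $\rho_*$. We perturb it by a mass term or a quartic term:
$$V_t(\rho)=V(\rho)+\frac{t}{j+1}(\rho-\rho_*)^{j+1},\qquad\text{with } j=0,\ t\neq0\quad\text{or}\quad j=1,\ t>0 .$$

**Theorem 4.** *For small $|t|$, uniformly in $t$ and in $\mathbf p\in[-1,1]^d$,*
$$\boxed{G_t(\mathbf p)^{-1}\asymp\big(|\mathbf p|+|t|^{1/\theta_j}\big)^{\zeta+\eta_n},\qquad \theta_j=\zeta\Big(1-\frac jn\Big)}. \tag{11}$$

*Proof.* Keep the unperturbed $\rho_*$ as reference value, so that $W_t(y)=W(y)-t(-y)^j$. Put $\ell=K|t|^{1/(n-j)}$. For $y\ge\ell$ and $|s|\le1/\varepsilon$,
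$$|W_t(sy)-W(sy)|\le\varepsilon^{-j}K^{j-n}y^n .$$
Choose $x_1$ small and then $K$ large, both independent of $t$. By the continuity in Theorem 1, Lemma 3 then applies to $V_t$ for small $|t|$, with uniform constants.

Since $y\le Cx^\gamma$ on $J$, this interval has a lower endpoint $x_t>0$, where $y(x_t)=\ell$. Lemma 3 and (6) give
$$x_t\asymp\ell^{2n-1},\qquad Q(x_t)\asymp\ell^n,\qquad y'(x_t)\ge c\,\ell^{2-2n}.$$
In particular $e_0<x_t$.

We claim that Lemma 1 applies at $x_t$ with $\lambda\ge c\,\ell^{n-1}$. For $j=1$ this follows from $W_t'\ge t$. For $j=0$ we have $W(y_0)=t-e_0$ and $e_0=o(|t|)$, so $|y_0|\asymp\ell$. Near zero $W'(y)\ge cy^{n-1}$, and $n-1$ is even. Hence the mean of $W'$ over any interval $[y_0,y]$ with $y\le\ell$ is at least $c|y_0|^{n-1}$, which proves the claim.

It follows that $\lambda^2y'(x_t)\ge c$, and Lemma 1 gives $e_0\asymp x_t$.

If $|a|^\zeta\le Q(x_t)$, then $e_0\le e(a)\le x_t$. For larger $|a|$, Lemma 3 gives $e(a)\asymp|a|^{\zeta+\eta_n}$. (Where $e(a)\ge x_1$, both sides are of order one.) Since $\ell^{2n-1}\asymp|t|^{(\zeta+\eta_n)/\theta_j}$, this proves (11). ∎

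For $n=3$ the set $\mathcal P_3$ has codimension two, and these two perturbations span the directions transverse to it. The critical phase is open in $\mathcal P_3$, so it has exactly two relevant directions. For the model (10) with $n=3$, which has degree eight in $\phi$, the results are:

| model | $G(\mathbf p)$ | $\eta$ | $\theta_0$ | $\theta_1$ |
|---|---|---|---|---|
| rank 3, linear kinetic term | $\lvert\mathbf p\rvert^{-5/3}$ | $2/3$ | $1$ | $2/3$ |
| rank 5, Laplacian | $\lvert\mathbf p\rvert^{-10/3}$ | $4/3$ | $2$ | $4/3$ |

### F. An exactly scale-invariant propagator

The bounds (9) determine the exponent. If the potential is allowed to be smooth rather than polynomial, the pure power law is itself attained.

**Proposition 5.** *For each odd $n\ge3$ there is a smooth admissible $V$, analytic near its minimum, which has order $n+1$, such that*
$$G(\mathbf p)=\frac{2}{\sum_c|p_c|^{\zeta+\eta_n}}\qquad\text{on }[-1,1]^d .$$

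*Proof.* Take $e(a)=\frac12|a|^{\zeta+\eta_n}$, so that $|a|^\zeta=(2e(a))^{n\gamma}$. On $[0,\frac12]$ the measure $\mu^{*D}$ has density $C_0E^\gamma$, because $2n\gamma=1+\gamma$. With $\rho_*=I_1(0+)$,
$$y(x)=\int\frac{x\,\mu^{*D}(dE)}{E(x+E)}=\frac{\pi C_0}{\sin\pi\gamma}\,x^\gamma+x\,h(x),$$
where $h$ is analytic for $|x|<\frac12$.

Define $W$ by $W(y(x))=(2x)^{n\gamma}-x$ for $0\le x\le\frac12$. The right-hand side has derivative at least $2n\gamma-1>0$, so $W$ is strictly increasing.

In the variable $w=x^\gamma$, the function $y$ is analytic with a simple zero at $w=0$, and $W=2^{n\gamma}w^n-w^{2n-1}$. So $W$ is analytic at $y=0$, with a zero of order $n$. Extend it to a smooth strictly increasing function on $\mathbb R$, linear near $\pm\infty$, and put $V'(\rho)=-W(\rho_*-\rho)$. Then (4) holds by construction, and Theorem 1 gives the claim. ∎

## V. Concluding remarks

The expectation of [1] that the rank-3 model can have a phase transition and non-Gaussian critical behaviour at infinite radius is correct, but the mechanism differs from the one suggested by the truncation. The minimum of the potential has to be degenerate. The theory can then leave the massive phase for a critical phase in which the coupling tends to $1$ and the anomalous dimension is exactly $1-1/n$. For convex polynomial cyclic-melonic potentials, Theorem 2 excludes any other non-Gaussian behaviour.

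The results have the following limits.

- They concern colour-symmetric convex potentials at fixed UV cut-off, with $L\to\infty$ taken before $\mathbf p\to0$. Non-convex potentials and non-melonic bare interactions are not covered.
- Convergence in $L^1$ does not resolve occupations of individual modes that are $o(L^d)$.
- For polynomial potentials we have proved the exponent in (9), but not the convergence of the amplitude $e(a)/|a|^{\zeta+\eta_n}$.
- We have not shown that the transition point in Theorem 3 is unique.

The exact exponents also provide a test for approximations of the Wetterich equation. A scheme that is reliable in the rank-3 cyclic-melonic theory space should reproduce $(\eta,\theta_0,\theta_1)=(2/3,1,2/3)$.

## Appendix A. Proof of Theorem 1

**Existence.** Choose $X$ with $X-V'(2^D/X)\ge1$. For a measure $\mu$ of mass $2$ on $[0,X]$, define $I_1$ as in Section IV A and put $Q_\mu(x)=x-V'(I_1(x))$. This function is continuous and strictly increasing, and $Q_\mu(X)\ge1$. Set
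$$e_\mu(a)=\inf\{x>0:\ Q_\mu(x)\ge|a|^\zeta\}\in[0,X],$$
and let $T\mu$ be the image of Lebesgue measure under $e_\mu$.

Weak convergence of $\mu$ implies pointwise convergence of $Q_\mu$, and hence of $e_\mu$. So $T$ is a continuous self-map of a compact convex set. It has a fixed point by the Schauder–Tychonoff theorem.

At a fixed point, suppose $e_\mu(a)=0$ for some $a\ne0$. Then $\mu$ has an atom at zero, so $I_1(0+)=\infty$ and $Q_\mu(0+)=-\infty$. This forces $e_\mu>0$, a contradiction. Hence (2) holds for $a\neq0$. In particular $V'(\rho(a))$ is bounded, and so is $\rho$. Monotone convergence extends (2) to $a=0$, with $\rho$ continuous.

**An entropy bound.** Let $e$ be any solution, and define
$$b_a(s)=V(s)-V(\rho(a))-V'(\rho(a))(s-\rho(a))\ge0 .$$
By (2), $S=\frac12\sum_{\mathbf p}G(\mathbf p)^{-1}\phi_{\mathbf p}^2+\mathcal R+\text{const}$, where
$$\mathcal R=\frac{L^D}2\sum_c\Big[{\rm Tr}\,V(M_c)-\sum_a\Big(V(\rho(a))+V'(\rho(a))\big(M_c(a,a)-\rho(a)\big)\Big)\Big].$$
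Convexity gives ${\rm Tr}\,V(M)\ge\sum_aV(M(a,a))$. Also $b_a(s)\ge s-C$ for $s\ge0$, uniformly in $a$. Therefore
$$\mathcal R\ge\frac{L^D}2\sum_{c,a}b_a(M_c(a,a))\ge\sum_{\mathbf p}\phi_{\mathbf p}^2-CL^d. \tag{A1}$$

For $0<\delta\le1$, let $P_\delta$ be the centred product Gaussian measure with variances $G_\delta=(G^{-1}+\delta)^{-1}$. The interacting measure $P$ has density proportional to $\exp(-\mathcal R+\frac\delta2\sum\phi_{\mathbf p}^2)$ with respect to $P_\delta$. By Jensen's inequality, the logarithm of the normalisation is at least $-\mathbb E_\delta\mathcal R$. With (A1), this bounds the relative entropy:
$$H(P|P_\delta)+\tfrac12\langle\mathcal R\rangle\le\mathbb E_\delta\mathcal R+C\delta L^d. \tag{A2}$$

To evaluate the right-hand side, expand $\mathbb E_\delta{\rm Tr}\,M_c^k$ by Wick's theorem. A pairing leaves $u$ free indices of type $a$ and $v$ free indices of type $\mathbf q$, with $u+v\le k+1$ by Euler's relation. Only one pairing has $v=k$, and it contributes
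$$\sum_a\Big(L^{-D}\sum_{\mathbf q}G_\delta(a,\mathbf q)\Big)^k .$$
Every other pairing contributes $O(L^{u+Dv-Dk})=O(L^{2-D})=O(1)$. Thus
$$L^{-1}\,\mathbb E_\delta{\rm Tr}f(M_c)\to\int_{-1}^1 f\big(I_1(e(a)+\delta)\big)\,da$$
for polynomials $f$. The limiting measure has compact support, so the same holds for continuous $f$ of polynomial growth. Consequently
$$\lim_{L\to\infty}L^{-d}\,\mathbb E_\delta\mathcal R=\frac d2\int_{-1}^1b_a\big(I_1(e(a)+\delta)\big)\,da ,$$
and this tends to zero with $\delta$. Both terms on the left of (A2), divided by $L^d$, therefore vanish when $L\to\infty$ and then $\delta\to0$.

**Convergence.** Relative entropy with respect to a product measure is superadditive, and a centred Gaussian maximises entropy at fixed second moment. Hence
$$H(P|P_\delta)\ge\frac12\sum_{\mathbf p}\big(s_{\mathbf p}-1-\ln s_{\mathbf p}\big),\qquad s_{\mathbf p}=\frac{\langle\phi_{\mathbf p}^2\rangle}{G_\delta(\mathbf p)} .$$
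It follows that $G_L\to G$ in measure.

By strict convexity, for every $\omega>0$ there is $C_\omega$ with $|s-\rho(a)|\le\omega+C_\omega b_a(s)$ for all $a$ and all $s\geq0$. So (A1) and $\langle\mathcal R\rangle=o(L^d)$ give
$$L^{-1}\sum_a\big|\langle M_1(a,a)\rangle-\rho(a)\big|\to0 .$$
Hence $\int G_L\to\int G$, and Scheffé's lemma gives convergence in $L^1$.

**Uniqueness and continuity.** Every solution yields the limit of the same sequence $G_L$, and $G$ determines $e$. So the solution is unique. If $V_j'\to V'$ locally uniformly, one can choose a common $X$. Every weak limit point of $\mu_j$ is then a fixed point of $T$ for $V$, and so equals $\mu$. ∎

## Appendix B. Proof of the barrier lemma

We use the following form of Chebyshev's inequality several times.

**(C)** *If the ratio $f_1/f_0$ of two weights on the line is non-decreasing, then any non-decreasing function has a mean under $f_1$ at least as large as its mean under $f_0$.*

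Suppose the lemma fails. By (7), there are potentials and points $x_j$ satisfying its hypotheses with $\varepsilon_j\to0$ and $\alpha_j(x_j)\ge1-B$.

**Step 1: the rescaled limit.** Put $Y_j(s)=y_j(x_js)/y_j(x_j)$. Let $\pi_j$ be the law of $\xi=x_j/(x_j+E)$ under the normalised weight $(x_j+E)^{-2}\mu_j^{*D}(dE)$. Its mean is $\alpha_j(x_j)/2$. Since $\beta_j(x_j)=B$, we have $Y_j'(s)=B\int(1+(s-1)\xi)^{-2}\pi_j(d\xi)$.

Along a subsequence, $\pi_j$ converges weakly to a probability measure $\pi$ on $[0,1]$, with mean $\xi_0\ge(1-B)/2>0$. Then, for $s>0$,
$$Y_j(s)\to Y(s)=1+B\int\frac{s-1}{1+(s-1)\xi}\,\pi(d\xi). \tag{B1}$$
We may also assume that $x_j/Q_j(x_j)\to\vartheta\in[0,1]$.

Because $y_j(x_j)>0$, we have $I_1(x_j)<\rho_{*,j}$. So (6) gives $\bar Q_j(x_j)^2\le C\varepsilon_j\to0$, and the upper cut-off in $\bar Q_j(x_js)$ is inactive for fixed $s$ and large $j$. By (5) and homogeneity,
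$$\Phi_j(s):=\frac{\mu_j([0,x_js])}{\mu_j([0,x_j])}\ \longrightarrow\ \Phi(s)=\big(\vartheta s+(1-\vartheta)Y(s)^n\big)_+^{2/D}.$$
Set $\Phi=0$ for $s<0$. The measures $d\Phi_j$ converge vaguely to $d\Phi$.

In these variables $\xi=1/(1+\Sigma)$ with $\Sigma=s_1+\dots+s_D$, and $\pi_j$ is the law of $\xi$ under the weight $\xi^2\,d\Phi_j^{\otimes D}$. Conditioning on $\Sigma\le K$ increases the mean of $\xi$. So for almost every $K>D$,
$$\xi_0\le\frac{\int_{\Sigma\le K}\xi^3\,d\Phi^{\otimes D}}{\int_{\Sigma\le K}\xi^2\,d\Phi^{\otimes D}}. \tag{B2}$$
If $\int\xi^2d\Phi^{\otimes D}$ diverged, the right-hand side would tend to zero as $K\to\infty$. Hence this integral is finite, and (B2) also holds with $K=\infty$.

If $\vartheta>0$, the set $\{\Sigma\le Ds\}$ has mass at least $\vartheta^2s^2$ for $s\ge1$, and the integral diverges. We conclude that $\vartheta=0$, so that
$$\Phi=Y_+^{\,m}\quad\text{for }s>0,\qquad m=2n/D .$$

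**Step 2: comparison with a rational function.** We compare $Y$ with its $[1/1]$ Padé approximant at $s=1$, as in the classical bounds for Stieltjes functions [16]. Put
$$\tau=\frac{s-1}{1+(s-1)\xi_0},\qquad \chi(\tau)=\int\frac{\pi(d\xi)}{1+\tau(\xi-\xi_0)},\qquad Y_0=1+B\tau .$$
The variable $\tau$ increases with $s$, and (B1) reads $Y=1+B\tau\chi(\tau)$.

The function $\chi$ is convex, with $\chi(0)=1$ and $\chi'(0)=0$. Hence $\chi\ge1$ and $\tau\chi'\ge0$. It follows that $Y_0>0$ wherever $Y>0$, and that there
$$\frac{d}{d\tau}\frac{Y}{Y_0}=\frac{B}{Y_0^2}\big(\chi-1+\tau\chi'\,Y_0\big)\ge0 .$$

Introduce $v=B/(B+\xi_0)$, and define a variable $z$ by $1+(s-1)\xi_0=v(1+z)$. Then $Y_0=(1+B/\xi_0)\,z/(1+z)$. Regarded as a function of $z$, $\Phi$ therefore vanishes for $z\le0$, and
$$\Phi/\Phi_0\ \text{ is non-decreasing on }(0,\infty),\qquad \Phi_0(z)=\Big(\frac z{1+z}\Big)^m. \tag{B3}$$

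Write $z_\Sigma=z_1+\dots+z_D$. Using $dB=D$, one finds
$$\xi_0(1+\Sigma)=v\,(\sigma+z_\Sigma),\qquad \sigma=\frac{d\,\xi_0^2}{B}>0 .$$
With $K_k[\Phi]=\int(\sigma+z_\Sigma)^{-k}d\Phi^{\otimes D}$, inequality (B2) becomes
$$\frac{K_2[\Phi]}{K_3[\Phi]}\le\frac1v=1+\frac{\xi_0}B. \tag{B4}$$

**Step 3: a lower bound for the same ratio.** Let
$$\widehat\Phi(t)=\int e^{-tz}d\Phi=t\int_0^\infty e^{-tz}\Phi(z)\,dz .$$
The ratio $\widehat\Phi/\widehat\Phi_0$ is the mean of $\Phi/\Phi_0$ under the weight $e^{-tz}\Phi_0(z)$. By (B3) and (C), it is non-increasing in $t$.

Now $2K_3[\Phi]/K_2[\Phi]$ is the mean of $t$ under the weight $te^{-\sigma t}\widehat\Phi(t)^D$. A second use of (C) gives
$$\frac{K_2[\Phi]}{K_3[\Phi]}\ge\frac{K_2[\Phi_0]}{K_3[\Phi_0]}=\sigma+\frac{\int z\,(\sigma+z)^{-3}f(z)\,dz}{\int(\sigma+z)^{-3}f(z)\,dz},$$
where $f$ is the density of $z_\Sigma$ under $d\Phi_0^{\otimes D}$.

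Since $d\Phi_0=mz^{m-1}(1+z)^{-m-1}dz$ and $mD=2n$,
$$f(z)\propto z^{2n-1}\int_{w_i\ge0,\ \sum w_i=1}\ \prod_{i=1}^Dw_i^{m-1}(1+zw_i)^{-m-1}\,dw .$$
By concavity, $\sum_iw_i/(1+zw_i)\le1/(1+z/D)$. So $(1+z/D)^D/\prod_i(1+zw_i)$ is non-decreasing in $z$. The factor $z^3/(\sigma+z)^3$ is non-decreasing as well. Therefore the ratio of $(\sigma+z)^{-3}f(z)$ to the weight
$$z^{2n-4}(1+z/D)^{-2n-D}$$
is non-decreasing.

The mean of $z$ under this last weight is a ratio of Beta integrals, equal to $D(2n-3)/(D+2)$. It is at least $3/2$ for $n\ge3$ and $D\ge2$. By (C),
$$\frac{K_2[\Phi]}{K_3[\Phi]}\ge\sigma+\frac32. \tag{B5}$$

Combining (B4) and (B5) gives
$$\frac12\le\frac{\xi_0-d\,\xi_0^2}{B}\le\frac1{4dB}=\frac1{4D}\le\frac18 ,$$
a contradiction. ∎

## References

[1] D. Benedetti, J. Ben Geloun and D. Oriti, JHEP 03 (2015) 084, arXiv:1411.3180.

[2] C. Wetterich, Phys. Lett. B 301 (1993) 90.

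[3] J. Ben Geloun and D. Ousmane Samary, Ann. Henri Poincaré 14 (2013) 1599, arXiv:1201.0176.

[4] J. Ben Geloun, R. Martini and D. Oriti, EPL 112 (2015) 31001, arXiv:1508.01855; Phys. Rev. D 94 (2016) 024017, arXiv:1601.08211.

[5] J. Ben Geloun, T. A. Koslowski, D. Oriti and A. D. Pereira, arXiv:1805.01619.

[6] S. Carrozza and V. Lahoche, Class. Quantum Grav. 34 (2017) 115004, arXiv:1612.02452.

[7] A. G. A. Pithis and J. Thürigen, Phys. Lett. B 816 (2021) 136215, arXiv:2007.08982; arXiv:2009.13588.

[8] L. Juliano and J. Thürigen, arXiv:2406.01368.

[9] V. Lahoche and D. Ousmane Samary, arXiv:1803.09902; arXiv:1809.06081; arXiv:2001.00934.

[10] D. Ousmane Samary, C. I. Pérez-Sánchez, F. Vignes-Tourneret and R. Wulkenhaar, arXiv:1411.7213.

[11] V. Lahoche, D. Oriti and V. Rivasseau, JHEP 04 (2015) 095, arXiv:1501.02086.

[12] R. Gurau, *Universality for random tensors*, arXiv:1111.0519.

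[13] C. I. Pérez-Sánchez, arXiv:1608.08134.

[14] R. H. Fowler, Quart. J. Math. 2 (1931) 259.

[15] V. Bonzom, R. Gurau and V. Rivasseau, Phys. Rev. D 85 (2012) 084037, arXiv:1202.3637.

[16] G. A. Baker Jr. and P. Graves-Morris, *Padé Approximants*, 2nd ed., Cambridge University Press (1996).
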